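\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{cite,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Sharp bounds for odd-cycle transversals and fractional colorings of planar graphs of given odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Naserasr's fractional coloring conjecture in a sharp form. For every positive integer $k$, an $n$-vertex planar graph of odd girth at least $2k+3$ has fractional chromatic number at most $\frac{(2k+1)n}{kn+1}$, and this value is attained whenever $n\equiv2\pmod{2k+1}$. Hu, Li, and Wang recently obtained the same upper bound for $k=1$, and for general $k$ when short even cycles are also forbidden. Our main tool is that, for any nonnegative vertex weights, such a graph has an odd-cycle transversal whose weight is at most $\frac1{2k+1}$ times the weight outside the two heaviest vertices.

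For every $k\geq2$, we also construct subcubic planar graphs of girth $2k+3$ whose fractional chromatic numbers tend to $\frac{2k+1}{k}$. This answers a question of Hu, Li, and Wang in the negative, and determines the supremum of the fractional chromatic number over planar graphs of girth at least $g$ for every $g\geq6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and have no loops or parallel edges. A graph has \emph{girth} at least $\ell$ if it has no cycle shorter than $\ell$, and \emph{odd girth} at least $\ell$ if it has no odd cycle shorter than $\ell$. An \emph{$(a\colon b)$-coloring} gives each vertex $b$ out of $a$ colors so that no color appears at both ends of an edge. The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of $\frac ab$ over all such colorings of $G$; see~\cite{ScheinermanUllman}. It satisfies $\chi_f(G)\geq|V(G)|/\alpha(G)$, where $\alpha(G)$ is the independence number.

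Our subject is the following conjecture of Naserasr.

\begin{conjecture}{\em\cite{Naserasr}}\label{conj:main}
If $k$ is a positive integer and $G$ is a planar graph of odd girth at least $2k+3$, then $\chi_f(G)\leq\frac{2k+1}{k}$.
\end{conjecture}

Gr\"otzsch's theorem settles the case $k=1$. For larger $k$, the conclusion has been obtained under a series of stronger hypotheses. Pirnazar and Ullman~\cite{PirnazarUllman} required girth $8k-4$, and the flow theorem of Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ} requires odd girth $6k+1$. For $k=2$, Dvo\v{r}\'ak, \v{S}krekovski, and Valla~\cite{DSkV} required odd girth $9$. The proof of the Chen--Raspaud conjecture announced by Wu and Lu~\cite{WuLu} covers girth $4k+2$. Very recently, building on work of Jafari on circular flows, Naserasr~\cite{Naserasr26} showed that planar graphs of odd girth at least $\ell$ have circular chromatic number less than $\frac{2\ell}{\ell-2}$, which covers odd girth $4k+3$. All these results provide a $(2k+1\colon k)$-coloring.

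The work closest to ours is that of Hu, Li, and Wang~\cite{HLW}. They proved that a planar graph $G$ of odd girth at least $\ell\geq5$ satisfies $\chi_f(G)\leq\frac{4\ell}{2\ell-\mad(G)}$, where $\mad(G)$ is the maximum average degree; their inequality also applies beyond planar graphs. They deduced that $\chi_f(G)\leq\frac{(2k+1)n}{kn+1}$ for $n$-vertex planar graphs of \emph{girth} at least $2k+3$. For $k=1$, a separate argument using precoloring extension allowed them to admit $4$-cycles, improving the bounds of~\cite{DSV,DvorakHu}. Under the hypothesis of Conjecture~\ref{conj:main} alone, both~\cite{HLW} and~\cite{Naserasr26} give $\chi_f(G)<2+\frac4{2k+1}$, whereas the conjectured bound is $2+\frac1k$.

In this paper, we prove Conjecture~\ref{conj:main} for all $k$ and show that it is best possible. An \emph{odd-cycle transversal} of $G$ is a set of vertices that meets every odd cycle. For a weight vector $\boldsymbol w\in\R_{\geq0}^{V(G)}$ and $S\subseteq V(G)$, we write $w(S)=\sum_{v\in S}w_v$. The idea of approaching the conjecture through light transversals is due to Hu, Li, and Wang, who pointed out in~\cite[Section~4]{HLW} that a transversal of weight at most $\frac{w(V(G))}{2k+1}$ would be enough. We prove this estimate, and show that any two vertices may be left out of the total.

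\begin{proposition}\label{prop:oct}
Let $\ell\geq5$ be an integer, let $G$ be a planar graph of odd girth at least $\ell$, and let $s,t$ be distinct vertices of $G$. For every $\boldsymbol w\in\R_{\geq0}^{V(G)}$, some odd-cycle transversal $Z$ of $G$ satisfies
$$w(Z)\leq\frac{w(V(G))-w_s-w_t}{\ell-2}.$$
\end{proposition}

This yields our main result.

\begin{theorem}\label{thm:main}
Let $k$ and $n$ be positive integers. If $G$ is an $n$-vertex planar graph of odd girth at least $2k+3$, then
$$\chi_f(G)\leq\frac{(2k+1)n}{kn+1}<\frac{2k+1}{k}.$$
For every $k$ and every $n\equiv2\pmod{2k+1}$, some such graph attains the first inequality.
\end{theorem}

In particular, these graphs satisfy $\alpha(G)\geq\frac{kn+1}{2k+1}$. For $k=1$, this is a theorem of Steinberg and Tovey~\cite{SteinbergTovey}, and the extremal graphs are due to Jones~\cite{Jones}. Our proof of the upper bound is the same for all $k$ and does not use Gr\"otzsch's theorem.

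The graphs of Jones contain many $4$-cycles, and Dvo\v{r}\'ak and Mnich~\cite{DvorakMnich} conjectured that $\chi_f$ is bounded away from $3$ on planar graphs of girth at least $5$. More generally, Hu, Li, and Wang~\cite[Section~4]{HLW} asked whether for each $k$ there is an $\varepsilon_k>0$ such that $\chi_f\leq\frac{2k+1}{k}-\varepsilon_k$ on planar graphs of girth at least $2k+3$. The answer is negative for every $k\geq2$.

\begin{theorem}\label{thm:girth}
For every integer $k\geq2$ and infinitely many $n$, there is an $n$-vertex planar graph $G$ of maximum degree $3$ and girth $2k+3$ with
$$\alpha(G)=\left\lceil\frac{kn+1}{2k+1}\right\rceil.$$
\end{theorem}

Together, the two theorems give the following.

\begin{corollary}\label{cor:sup}
For every integer $g\geq6$, the supremum of $\chi_f(G)$ over all planar graphs $G$ of girth at least $g$ equals $2+\frac1{\lfloor g/2\rfloor-1}$, and it is not attained.
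\end{corollary}

The proof of Proposition~\ref{prop:oct} starts from the description of odd-cycle transversals by $T$-joins in the vertex--face incidence graph. This description is due to Fiorini, Hardy, Reed, and Vetta~\cite{FHRV} and was developed further by Kr\'al', Sereni, and Stacho~\cite{KSS}. Duality then leaves us with a packing of non-crossing odd closed trails to bound. Here we were guided by work on feedback vertex sets in planar digraphs, where a packing of cycles given by a min--max theorem is bounded using Euler's formula. See Esperet, Lemoine, and Maffray~\cite{ELM}, and especially Dreyer, Pinlou, and Valicov~\cite{DPV}, who proved the unweighted bound $\frac{n-2}{g-2}$ for digirth $g$. We need two further ingredients. A comparison of diameters of trees handles the weights, and a splitting operation turns trails into cycles at no net cost.

Section~\ref{sec:oct} contains the proof of Proposition~\ref{prop:oct}. In Section~\ref{sec:coloring} we derive the coloring bound and construct the extremal graphs. Section~\ref{sec:conclusion} lists the problems that remain open.

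\section{Odd-cycle transversals and systems of curves}\label{sec:oct}

Let $R$ be a connected graph and let $T\subseteq V(R)$ have even size. A \emph{$T$-join} is a set $J\subseteq E(R)$ such that $T$ is the set of vertices of odd degree in $(V(R),J)$. A set $X\subseteq V(R)$ is \emph{$T$-odd} if $|X\cap T|$ is odd. We denote by $\delta(X)$ the set of edges with exactly one end in $X$. By parity, every $T$-join meets $\delta(X)$ whenever $X$ is $T$-odd. We use the theorem of Edmonds and Johnson; see also~\cite[Chapter~29]{Schrijver}.

\begin{proposition}{\em\cite{EdmondsJohnson}}\label{prop:EJ}
For every $\boldsymbol c\in\R_{\geq0}^{E(R)}$, the minimum cost $c(J)=\sum_{e\in J}c_e$ of a $T$-join equals the maximum of $\sum_Xy_X$ over all nonnegative vectors $\boldsymbol y$, indexed by the $T$-odd sets, such that $\sum_{X:\,e\in\delta(X)}y_X\leq c_e$ for every $e\in E(R)$.
\end{proposition}

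Standard uncrossing puts this in the following form. We include the argument for completeness.

\begin{lemma}\label{lem:uncross}
Suppose that $\boldsymbol c$ is rational, and let $J$ be a $T$-join of minimum cost. There are a positive integer $M$, a tree $A$ with $Mc(J)$ edges, and a map $\pi\colon V(R)\to V(A)$ such that
\begin{enumerate}[label=(\arabic*)]
\item for every $e\in E(A)$, the preimage of each component of $A-e$ is $T$-odd;
\item for every $uv\in E(R)$, the distance between $\pi(u)$ and $\pi(v)$ in $A$ is at most $Mc_{uv}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a rational optimal vector $\boldsymbol y$ in Proposition~\ref{prop:EJ} and multiply it by a common denominator $M$. We obtain a list of $Mc(J)$ $T$-odd sets, possibly with repetitions, such that each edge $e$ lies in at most $Mc_e$ of their cuts. Among all such lists, choose one minimizing $\sum_X|X|\,|V(R)\setminus X|$.

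Suppose that two members $X,X'$ cross, meaning that they divide $V(R)$ into four nonempty parts. After complementing $X'$ if necessary, both $X\cap X'$ and $X\cup X'$ are $T$-odd. Replacing $X,X'$ by these two sets does not increase the number of cuts containing any edge, and it decreases the sum by $2|X\setminus X'|\,|X'\setminus X|$. Hence no two members cross.

Complement members so that all avoid one fixed vertex. Any two are now disjoint or nested, where copies of the same set are regarded as nested in some fixed order. Let $A$ be the inclusion tree of the list with the additional root $V(R)$, and let $\pi(u)$ be the smallest node containing $u$. Deleting the edge between a member $X$ and its parent leaves two components with preimages $X$ and $V(R)\setminus X$. Both statements follow.
\end{proof}

Now let $G$ be a connected graph with at least one edge, embedded in the sphere. Thicken each vertex $v$ to a closed disc $D_v$ and each edge to a band joining two discs. Each of the two long sides of a band borders a face of $G$. A \emph{strand} is an arc running lengthwise through a band. A \emph{chord} is an arc in a disc $D_v$ that meets $\partial D_v$ exactly in its two ends. All arcs are simple and piecewise smooth.

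A \emph{curve system} is a finite set $\Gamma$ of pairwise disjoint simple closed curves, each consisting alternately of strands and chords, such that no curve has two strands in the same band. The \emph{length} $|\gamma|$ of $\gamma\in\Gamma$ is its number of strands, which is also its number of chords. Thus $\gamma$ follows a closed trail of $G$ of length $|\gamma|$. We call $\Gamma$ \emph{reduced} if no curve has two chords in the same disc. In that case every curve follows a cycle of $G$.

The curves of $\Gamma$ divide the sphere into \emph{regions}. These are the nodes of a tree $Y$ whose edges are the curves, each curve joining the two regions it borders. In the same way, the chords in $D_v$ divide it into \emph{pieces}, which are the nodes of a tree $Y_v$ whose edges are the chords. The \emph{width} of $\Gamma$ at $v$ is
$$\omega_v(\Gamma):=\diam(Y_v).$$
Every piece meets $\partial D_v$, so $\omega_v(\Gamma)$ is also the largest number of chords that separate, within $D_v$, two points of $\partial D_v$ lying on no curve.

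The next lemma shows that if all transversals are heavy, then there is a large system of odd curves with small widths.

\begin{lemma}\label{lem:system}
For every rational $\boldsymbol w\in\R_{\geq0}^{V(G)}$, there are an odd-cycle transversal $Z$, a positive integer $M$, and a curve system $\Gamma$ consisting of curves of odd length, such that
$$|\Gamma|\geq Mw(Z)\qquad\text{and}\qquad\omega_v(\Gamma)\leq Mw_v\quad\text{for every }v\in V(G).$$
\end{lemma}

\begin{proof}
Let $R$ be the bipartite graph on the vertices and faces of $G$ in which each vertex $v$ is joined to each incident face $f$ by an edge of cost $c_{vf}=w_v/2$. This graph is connected. Let $T$ be the set of faces of odd length, where a bridge counts twice in the length of its face. The face lengths sum to $2|E(G)|$, so $|T|$ is even. Take $J$, $M$, $A$, and $\pi$ as in Lemma~\ref{lem:uncross}.

Let $Z$ be the set of vertices of $G$ incident with an edge of $J$. Each of them has even degree in $J$, so $w(Z)\leq c(J)$. Given an odd cycle $C$ of $G$, let $X$ consist of the faces and vertices lying in one of the two open discs bounded by $C$. The lengths of these faces have a sum of the same parity as the length of $C$, so $X$ is $T$-odd. Hence $J$ contains an edge of $\delta(X)$. Every edge of $\delta(X)$ has an end in $V(C)$, and therefore $Z$ meets $C$. Thus $Z$ is an odd-cycle transversal.

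We first draw the strands. Consider a band bordered by the faces $f$ and $f'$. For each edge of the path of $A$ from $\pi(f)$ to $\pi(f')$, draw one strand labeled by that edge, so that the labels occur in the order of the path as we cross the band from $f$ to $f'$.

To draw the chords in $D_v$, root $A$ at $\pi(v)$. The labels of the strand ends, read once around $\partial D_v$, form a closed walk in $A$. This walk is a concatenation of paths between images of faces incident with $v$. These images have depth at most $Mw_v/2$, and hence so does every node of the walk. Begin reading at a point $o\in\partial D_v$ where the walk has minimum depth. Write an opening parenthesis for each step away from the root and a closing parenthesis for each step toward it. The resulting word is balanced. Two matched steps use the same edge of $A$, because a walk that enters the subtree below an edge can leave it only through that edge. Join the matched strand ends by pairwise disjoint chords. The number of chords separating a point of $\partial D_v$ from $o$ is the number of parentheses open at that point, which is at most $Mw_v/2$. Consequently, any two points are separated by at most $Mw_v$ chords.

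The strands and chords form disjoint simple closed curves, and all strands of one curve have the same label. No label occurs twice in a band, so we have a curve system. Fix $e\in E(A)$, and let $S$ be the set of faces mapped to one component of $A-e$. A band contains a strand labeled $e$ if and only if exactly one of its sides borders a face of $S$. The number of such bands has the parity of the total length of the faces in $S$, which is odd by Lemma~\ref{lem:uncross}(1). So some curve labeled $e$ has odd length. Keep one such curve for each $e$ and discard all other curves, which increases no width. The resulting system $\Gamma$ satisfies $|\Gamma|=|E(A)|=Mc(J)\geq Mw(Z)$.
\end{proof}

The system just constructed need not be reduced. To deal with this, we compare the trees $Y_v$ and $Y$ of an arbitrary curve system. Send each piece of $D_v$ to the region containing it, and each chord to the curve containing it. This defines a graph homomorphism $Y_v\to Y$. If no piece of $D_v$ is bordered by two chords of the same curve, then each path of $Y_v$ is sent to a walk of $Y$ that never immediately repeats an edge. In a tree, such a walk is a path. We conclude that
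\begin{equation}\label{eq:injective}
\text{$Y_v\to Y$ is injective unless two chords of one curve border a common piece of $D_v$.}
\end{equation}

\begin{lemma}\label{lem:split}
If a curve system is not reduced, then one of its curves $\gamma$ can be replaced by two curves of total length $|\gamma|$ so that the result is a curve system, the width at one vertex increases by at most $2$, and all other widths are unchanged.
\end{lemma}

\begin{proof}
Some curve has two chords in one disc $D_v$, so $Y_v\to Y$ is not injective. By~\eqref{eq:injective}, some piece $P$ of $D_v$ is bordered by two chords $\beta,\beta'$ of the same curve $\gamma$. Join an interior point of $\beta$ to an interior point of $\beta'$ by an arc $\rho$ through the interior of $P$. Delete short subarcs of $\gamma$ around the ends of $\rho$, and reconnect the four loose ends by two parallel copies of $\rho$. Since $\rho$ is a crosscut of one of the two discs bounded by $\gamma$, this produces two disjoint simple closed curves. They avoid all other curves, and their strands partition the strands of $\gamma$. Hence we obtain a curve system.

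The only change is that $\beta$ and $\beta'$ have been replaced by two new chords of $D_v$. So the number of chords separating two given points of $\partial D_v$ increases by at most $2$.
\end{proof}

It remains to bound the lengths in a reduced system by its widths. We use an identity for trees. For a node $x$ of a tree $Q$ and an integer $j\geq1$, let $d_j(Q,x)$ be the number of edges at $x$ that are the first edge of a path of length $j$ starting at $x$. Set $d_j(Q,x)=0$ if $x\notin V(Q)$, and write $r^+=\max\{r,0\}$.

\begin{lemma}\label{lem:tree}
Every tree $Q$ satisfies
$$|E(Q)|-\diam(Q)=\sum_{x\in V(Q)}\sum_{j\geq1}\bigl(d_j(Q,x)-2\bigr)^+.$$
\end{lemma}

\begin{proof}
Both sides vanish if $Q$ has at most one edge. Otherwise, let $\lambda$ be the number of leaves of $Q$, and delete all of them to obtain a tree $Q'$. This removes $\lambda$ edges and decreases the diameter by $2$, so the left side decreases by $\lambda-2$. On the right side, the terms with $j=1$ sum to $\sum_x(\deg_Q(x)-2)^+=\lambda-2$. The leaves of $Q$ contribute nothing, and $d_{j+1}(Q,x)=d_j(Q',x)$ for all $x\in V(Q')$ and $j\geq1$. Thus the right side also decreases by $\lambda-2$, and the identity follows by induction.
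\end{proof}

\begin{lemma}\label{lem:count}
If $\Gamma$ is a reduced curve system and $s,t$ are distinct vertices of $G$, then
$$\sum_{\gamma\in\Gamma}(|\gamma|-2)\leq\sum_{v\in V(G)\setminus\{s,t\}}\omega_v(\Gamma).$$
\end{lemma}

\begin{proof}
By~\eqref{eq:injective}, we may regard each $Y_v$ as a subtree of $Y$. We claim that, for every region $x$ and every $j\geq1$,
\begin{equation}\label{eq:local}
\sum_{v\in V(G)}\bigl(d_j(Y_v,x)-2\bigr)^+\leq2\bigl(d_j(Y,x)-2\bigr)^+.
\end{equation}
Let $U=\{v\in V(G):d_j(Y_v,x)\geq3\}$. We may assume that $U\neq\varnothing$. Let $B$ be the set of curves counted by $d_j(Y,x)$. For each $v\in U$, exactly one piece $P_v$ of $D_v$ lies in $x$. A path of $Y_v$ is also a path of $Y$, so $P_v$ is bordered by chords of at least $d_j(Y_v,x)$ distinct curves of $B$. In particular, $|B|\geq3$.

Place a point inside each $P_v$ and join it to each of these chords by internally disjoint arcs in $P_v$. Each curve of $B$ bounds a closed disc that avoids $x$, and these discs are pairwise disjoint. Contracting each of them to a point gives a simple bipartite planar graph with parts $U$ and $B$. By Euler's formula,
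$$\sum_{v\in U}d_j(Y_v,x)\leq2(|U|+|B|)-4,$$
which is~\eqref{eq:local}.

Sum~\eqref{eq:local} over all $x$ and $j$, and apply Lemma~\ref{lem:tree} to each $Y_v$ and to $Y$. This gives
$$\sum_{v\in V(G)}\bigl(|E(Y_v)|-\omega_v(\Gamma)\bigr)\leq2\bigl(|\Gamma|-\diam(Y)\bigr).$$
Counting chords, we have $\sum_v|E(Y_v)|=\sum_\gamma|\gamma|$. Hence
$$\sum_{\gamma\in\Gamma}(|\gamma|-2)\leq\sum_{v\in V(G)}\omega_v(\Gamma)-2\diam(Y).$$
Since $Y_s$ and $Y_t$ are subtrees of $Y$, we have $\omega_s(\Gamma)+\omega_t(\Gamma)\leq2\diam(Y)$, and the lemma follows.
\end{proof}

We can now combine the lemmas. Each application of Lemma~\ref{lem:split} costs at most $2$ in width, but it creates one more cycle, which contributes at least $2$ to the left side in Lemma~\ref{lem:count}.

\begin{proof}[Proof of Proposition~\ref{prop:oct}]
Joining components by bridges preserves planarity and creates no cycle, so we may assume that $G$ is connected. Since $G$ has finitely many transversals, by continuity we may also assume that $\boldsymbol w$ is rational. Take $Z$, $M$, and $\Gamma$ from Lemma~\ref{lem:system}, and let $\nu=|\Gamma|$.

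Apply Lemma~\ref{lem:split} as long as the system is not reduced. Each application increases the number of curves and preserves their total length. The process therefore stops, say after $\sigma$ steps, with a reduced system $\Gamma'$ of $\nu+\sigma$ curves. Splitting an odd curve always leaves an odd curve, so at least $\nu$ curves of $\Gamma'$ are odd. All curves of $\Gamma'$ follow cycles of $G$. Hence the odd ones have length at least $\ell$, and all have length at least $4$. By Lemma~\ref{lem:count},
$$(\ell-2)\nu+2\sigma\leq\sum_{\gamma\in\Gamma'}(|\gamma|-2)\leq\sum_{v\neq s,t}\omega_v(\Gamma')\leq\sum_{v\neq s,t}\omega_v(\Gamma)+2\sigma\leq M\sum_{v\neq s,t}w_v+2\sigma.$$
As $\nu\geq Mw(Z)$, we obtain $(\ell-2)w(Z)\leq w(V(G))-w_s-w_t$.
\end{proof}

\section{Fractional chromatic numbers of planar graphs}\label{sec:coloring}

\subsection{Fractional colorings of planar graphs of given odd girth}

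We pass from transversals to colorings as in~\cite{HLW}, using the following consequence of linear programming duality.

\begin{proposition}{\em\cite{ScheinermanUllman}}\label{prop:dual}
Let $r>0$. If for every $\boldsymbol w\in\R_{\geq0}^{V(G)}$ the graph $G$ has an independent set of weight at least $w(V(G))/r$, then $\chi_f(G)\leq r$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The case $n=1$ is trivial, so let $n\geq2$. Given $\boldsymbol w\in\R_{\geq0}^{V(G)}$, let $s$ and $t$ be two heaviest vertices. Then $w_s+w_t\geq\frac2nw(V(G))$. Proposition~\ref{prop:oct} with $\ell=2k+3$ gives an odd-cycle transversal $Z$ with $w(Z)\leq\frac{n-2}{(2k+1)n}w(V(G))$. One of the two color classes of the bipartite graph $G-Z$ has weight at least
$$\frac12\left(1-\frac{n-2}{(2k+1)n}\right)w(V(G))=\frac{kn+1}{(2k+1)n}\,w(V(G)).$$
The bound follows from Proposition~\ref{prop:dual}.
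\end{proof}

\subsection{Extremal graphs of given odd girth and of given girth}

Let $m\geq0$, let $p\geq2$ be even, and let $q\geq1$ be odd. The graph $H_m(p,q)$ is built from $2m+1$ disjoint paths, called \emph{rungs}. For $1\leq i\leq2m+1$, rung $i$ has ends $a_i$ and $b_i$. Its length is $q$ if $i$ is odd and $p$ if $i$ is even. We add the edges
$$a_ib_{i+1}\quad(1\leq i\leq2m)\qquad\text{and}\qquad a_ib_{i-2}\quad(3\leq i\leq2m+1),$$
which we call \emph{links}. The maximum degree is at most $3$.

To see that $H_m(p,q)$ is planar, take three vertical lines $L_0,L_1,L_2$ on a cylinder, with indices modulo $3$. Place $a_i$ on $L_i$ and $b_i$ on $L_{i-1}$, both at height $i$, and draw rung $i$ horizontally in the strip between these two lines. The links are exactly the segments between consecutive vertices on the three lines, so there are no crossings.

The construction is modeled on the graphs of Jones~\cite{Jones}. The inductive step in the next proof is a variant of the classical composition of an $\alpha$-critical graph with $K_4$; see~\cite[Chapter~12]{LovaszPlummer}.

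\begin{lemma}\label{lem:alpha}
If $p+q=2k-1$, then $H_m(p,q)$ has $(2k+1)m+q+1$ vertices and
$$\alpha(H_m(p,q))\leq km+\frac{q+1}2.$$
\end{lemma}

\begin{proof}
The number of vertices is $(m+1)(q+1)+m(p+1)=(2k+1)m+q+1$.

Let $H_m^+$ be obtained from $H_m(2,1)$ by adding a vertex $z$ adjacent to $a_1$, to $b_1$, and, if $m\geq1$, to $a_2$. We show by induction that $\alpha(H_m^+)\leq2m+1$. This holds for the triangle $H_0^+$. For $m\geq1$, let $K$ consist of the triangle $za_1b_1$ and the three vertices of rung $2$. The edges leaving $K$ are $b_1a_3$, $a_2b_3$, and, if $m\geq2$, $b_2a_4$. Contracting $K$ to a vertex $z'$ therefore gives a copy of $H_{m-1}^+$.

Let $I$ be an independent set of $H_m^+$. If $|I\cap K|\leq2$, then $|I|\leq\alpha(H_{m-1}^+)+2$. Otherwise, $I\cap K$ consists of $a_2$, $b_2$, and one vertex of the triangle. This vertex is $b_1$, since $za_2$ and $a_1b_2$ are edges. Then $I$ contains no neighbor of $z'$, so $(I\setminus K)\cup\{z'\}$ is independent, and again $|I|\leq\alpha(H_{m-1}^+)+2$. This completes the induction, and it follows that $\alpha(H_m(2,1))\leq2m+1$.

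Replacing an edge $uv$ by a path $uxyv$ increases the independence number by at most $1$. Indeed, from an independent set of the new graph we delete $u$ if it contains both $u$ and $v$, and otherwise we delete whichever of $x,y$ it contains, if any. The graph $H_m(p,q)$ arises from $H_m(2,1)$ by $(m+1)\frac{q-1}2+m\frac{p-2}2=(k-2)m+\frac{q-1}2$ such replacements, which gives the bound.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $k\geq2$.
\begin{enumerate}[label=(\arabic*)]
\item If $\{p,q\}=\{k-1,k\}$, then $H_m(p,q)$ has girth at least $2k+3$, with equality if $m\geq2$.
\item The graph $H_m(2k-2,1)$ has odd girth at least $2k+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be a cycle, and let $r$ be the number of rungs it traverses. The links form paths along the three vertical lines, and each rung joins two different lines, so $r\geq2$. Since the rungs are vertex-disjoint, $C$ contains at least $r$ links.

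If $r=2$, then both rungs join the same two lines. Their indices differ by $3d$ for some $d\geq1$, and $C$ contains $2d$ links on each of these lines. For $d=1$, the indices have different parities, so $C$ has length $p+q+4=2k+3$. Such a cycle exists when $m\geq2$. For $d\geq2$, the length is at least $2(k-1)+8=2k+6$.

Suppose that $r=3$. If $C$ has exactly three links, then any two of its rungs are joined by a link. Their indices then differ pairwise by at most $2$, so they are consecutive, and $C$ has length at least $(3k-2)+3=3k+1$. If $C$ has more links, then its length is at least $3(k-1)+4=3k+1$.

If $r\geq4$, then $C$ has length at least $4(k-1)+4=4k$. Since $k\geq2$, all these bounds are at least $2k+3$.

(2) By (1), the graph $H_m(2,1)$ has girth at least $7$. Each of its odd cycles traverses a rung of even index, because each link and each rung of odd index is an edge of the form $a_ib_j$. Passing to $H_m(2k-2,1)$ lengthens every rung of even index by $2k-4$. This preserves the parity of each cycle, and each odd cycle now has length at least $7+(2k-4)=2k+3$.
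\end{proof}

\begin{proof}[Proof of the sharpness in Theorem~\ref{thm:main}]
Let $n=(2k+1)m+2$, so that $\frac{kn+1}{2k+1}=km+1$. Since $\chi_f(G)\geq n/\alpha(G)$, it suffices to find an $n$-vertex planar graph $G$ of odd girth at least $2k+3$ with $\alpha(G)\leq km+1$. For $k=1$, such graphs were constructed by Jones~\cite{Jones}. For $k\geq2$, Lemmas~\ref{lem:alpha} and~\ref{lem:cycles}(2) show that we may take $G=H_m(2k-2,1)$.
\end{proof}

Every odd-cycle transversal of these graphs has at least $n-2\alpha(G)=\frac{n-2}{2k+1}$ vertices. Hence Proposition~\ref{prop:oct} is also sharp for every odd $\ell\geq5$, already with unit weights.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $p$ and $q$ be the even and the odd member of $\{k-1,k\}$, respectively, and let $G=H_m(p,q)$ with $m\geq2$. This graph is planar, has maximum degree $3$, and has girth $2k+3$ by Lemma~\ref{lem:cycles}(1). It has $n=(2k+1)m+q+1$ vertices. Theorem~\ref{thm:main} and Lemma~\ref{lem:alpha} give
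$$\frac{kn+1}{2k+1}\leq\alpha(G)\leq km+\frac{q+1}2=\frac{kn+1}{2k+1}+\frac{q-1}{4k+2}.$$
The last fraction is less than $1$, so $\alpha(G)=\lceil\frac{kn+1}{2k+1}\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sup}]
Let $k=\lfloor g/2\rfloor-1\geq2$, so that $g\in\{2k+2,2k+3\}$. A planar graph of girth at least $g$ has odd girth at least $2k+3$, and thus satisfies $\chi_f<2+\frac1k$ by Theorem~\ref{thm:main}. The graphs of Theorem~\ref{thm:girth} have girth at least $g$, and for them $n/\alpha(G)$ tends to $2+\frac1k$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The supremum in Corollary~\ref{cor:sup} equals $4$ for $g=3$, by the Four Color Theorem, and $3$ for $g=4$. The only undetermined case is therefore $g=5$, where the conjecture of Dvo\v{r}\'ak and Mnich~\cite{DvorakMnich} predicts a value below $3$. Dvo\v{r}\'ak and Hu~\cite{DvorakHu} proved this for graphs of bounded maximum degree. Theorem~\ref{thm:girth} shows that their result has no analogue for any larger odd value of the girth, even for subcubic graphs. Our results do not decide the conjecture itself.

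Naserasr~\cite{Naserasr} also conjectured that planar graphs of odd girth at least $2k+3$ are $(2k+1\colon k)$-colorable. Our argument uses linear programming duality and gives no such control of the number of colors, so we do not obtain this stronger statement.

Finally, the density bound of Hu, Li, and Wang~\cite{HLW} holds for $K_5$-minor-free graphs as well, whereas our proof depends on an embedding in the sphere. It would be interesting to know whether Proposition~\ref{prop:oct} and Theorem~\ref{thm:main} extend to that class.

\end{document}
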